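\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Recovering a graph from its chromatic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For one fixed choice of algebra and coefficients, we show that the Betti numbers of chromatic cohomology determine every graph on $n$ vertices up to $O(n)$ edges. They determine the graph up to isomorphism if it is triangle-free, in particular if it is a tree, or if any two of its vertices are told apart by at least 26 others. The proof converts an equality of Betti numbers into a statement about a sliding puzzle.
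\end{abstract}

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{K} led Helme-Guizon and Rong \cite{HR} to a bigraded cohomology theory for graphs, with the chromatic polynomial as its Euler characteristic. The theory can be built from any commutative graded algebra \cite{HR2}. The first problem posed in \cite{HR} is to understand what these groups measure, and its authors expected that sufficiently rich algebras would see more than the polynomial does.

For the original algebra $\Z[x]/(x^2)$, the polynomial determines the groups \cite{CCR,LS}. For $\Z[x]/(x^3)$, the groups separate some graphs with the same chromatic polynomial, and even some with the same Tutte polynomial \cite{PPS,SS}. There are similar examples for the homology that lifts the chromatic symmetric function \cite{CSSY}. In a related setting, Walters \cite{Wa} recovers a tree from the multiplication in a subring of the cohomology of its graph configuration space; the Hilbert series of that ring does not see the shape of the tree. These results leave open how much of a given graph can be read from Betti numbers alone.

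We show that nearly all of it can. With one fixed algebra and coefficient module, two graphs on $n$ vertices with the same Betti numbers differ in at most $1200n$ edges after relabelling. Graphs with the same chromatic polynomial can differ in a quadratic number of edges. Moreover, two graphs with the same Betti numbers are isomorphic if one of them has no two vertices with nearly equal neighborhoods, or if one of them is triangle-free. The first class contains almost all graphs and all large primitive strongly regular graphs. The second contains all trees. For comparison, Stanley's question whether the chromatic symmetric function determines trees \cite{St} is open, and that function does not determine graphs of large girth \cite{ACSZ}.

We use two freedoms allowed in \cite{HR2}: the ground ring is an integral domain other than $\Z$, and the algebra has no identity. The second is needed for trees. We also grade the ground ring and take coefficients in a module over it. We do not prove that the Betti numbers determine every graph exactly.

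Section 2 states the main theorem and reduces it to a question about the group ring of the symmetric group. The reduction uses a theorem of Auslander and Bongartz \cite{A,B}, and leads to the friends-and-strangers puzzle of Defant and Kravitz \cite{DK}, which generalizes Wilson's sliding puzzle \cite{Wi}. Section 3 develops the properties of this puzzle that we need. Sections 4 and 5 prove the main theorem, and Section 6 lists open problems.

\section{From Betti numbers to permutations}

\subsection{The chain complex and the main theorem}

Graphs are finite and simple, and $\overline G$ is the complement of $G$. Let $R$ be a commutative ring, $A$ a commutative associative $R$-algebra, possibly without identity, and $M$ an $R$-module. For $s\subseteq E(G)$, let $k(s)$ count the components of the spanning subgraph with edge set $s$. The chromatic complex has chain groups
\[
C^i(G;M)=\bigoplus_{|s|=i} M\otimes_R A^{\otimes k(s)},
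\]
with one factor $A$ for each component and tensor products over $R$. The differential is a signed sum over the ways of adding one edge, and it multiplies two factors when their components merge. In particular, $H^0(G;M)$ is the common kernel of the maps $d_e$, for $e\in E(G)$, which multiply the factors at the ends of $e$. If $R$, $A$ and $M$ are graded, we get bigraded groups $H^{i,j}(G;M)$.

\begin{definition}
A \emph{splitter} of a set $S$ of vertices is a vertex outside $S$ with both a neighbor and a non-neighbor in $S$.
\end{definition}

\begin{theorem}\label{main}
There are a graded polynomial ring $R$ over $\Q$, a graded commutative $R$-algebra $A$ which is free over $R$, and a graded $R$-module $M$, all finite dimensional in each degree, with the following property. Suppose that
\[
\dim_\Q H^{0,j}(G;M)=\dim_\Q H^{0,j}(G';M)\quad\text{for all }j.
\]
Then $G$ and $G'$ have the same number $n$ of vertices, and:
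\begin{itemize}
\item[(a)] A copy of $G'$ is obtained from $G$ by adding or deleting at most $1200n$ edges.
\item[(b)] If every pair of vertices of $G$ has at least $26$ splitters, then $G\cong G'$.
\item[(c)] If $G$ or $\overline G$ is triangle-free, then $G\cong G'$.
\end{itemize}
\end{theorem}

The graded Euler characteristic of this theory is $q\dim M\cdot P_G(\lambda)$, where $P_G$ is the chromatic polynomial and $\lambda$ is the graded rank of $A$.

\subsection{The algebra and the coefficients}

Let $W=\Q^n$, with basis $w_1,\dots,w_n$, and write $[ab]\in S^2W$ for the symmetric product of $a,b\in W$. Let $\Lambda=\Q\oplus S^2W$ be the ring in which $S^2W$ is an ideal of square zero. Let $\M_n$ be the category of finite dimensional $\Lambda$-modules with a compatible rational action of $GL(W)$. This is an abelian category with countably many isomorphism classes of objects.

List these classes, for all $n\ge1$ together, as $M_1,M_2,\dots$. Say that $M_k$ lies in $\M_{n_k}$, and let $W_k$ be a copy of $\Q^{n_k}$. Put $W_0=0$ and $M_0=\Q$. Let $R$ be the symmetric algebra on $\bigoplus_k S^2W_k$, and set
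\[
A=R\otimes_\Q\bigoplus_{k\ge0}(W_k\oplus\Q z_k),\qquad M=\bigoplus_{k\ge0}M_k .
\]
The product in $A$ is $ab=[ab]z_k$ for $a,b\in W_k$. All other products of generators vanish. Thus all triple products vanish, and $A$ is associative. The space $S^2W_l$ acts on $M_k$ in the given way if $l=k$, and by zero otherwise.

We grade these objects one index $k$ at a time. Give $z_0$ and $M_0$ degree $1$. For $k\ge1$, choose an integer $B>n_k$ which exceeds twice the absolute value of every coordinate of every weight of $M_k\otimes W_k^{\otimes n_k}$. Choose an integer
\[
L>\bigl(1+\max(n_1,\dots,n_k)\bigr)d,
\]
where $d$ is the largest degree in $W_l$, $\Q z_l$ or $M_l$ for $l<k$. For the basis of $W_k$ put
\[
\deg w_i=L(B^i+1),\qquad \deg[w_iw_j]=L(B^i+B^j),\qquad \deg z_k=2L .
\]
Give a vector of weight $\mu$ in $M_k$ the degree $L(c+\sum_i\mu_iB^i)$, where $c$ is a multiple of $B$ that makes all these degrees positive. Then $R$, $A$ and $M$ are graded and finite dimensional in each degree.

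\begin{lemma}\label{weights}
Let $G$ have vertex set $V$. The numbers $\dim H^{0,j}(G;M)$ determine $n=|V|$. For each $k$ with $n_k=n$, they determine the character of the $GL(W_k)$-module
\[
H^0(G;M)\cap\bigl(M_k\otimes_\Q W_k^{\otimes V}\bigr).
\]
\end{lemma}

\begin{proof}
The lowest degree in $C^0$ is $n+1$, and it contains the cocycle $1\otimes z_0^{\otimes n}$. This gives $n$.

A basis element of $C^0$ has $n+1$ factors. Let $j$ be a degree that occurs in $M_k\otimes W_k^{\otimes V}$, and consider a basis element of degree $j$. It has no factor of index greater than $k$, since the degree of such a factor exceeds $j$. It has no factor of index less than $k$, since such factors would contribute a total strictly between $0$ and $L$, while $L$ divides $j$. It has no factor $z_k$, since $j/L\equiv n\pmod B$. By the choice of $B$, its weight is determined by $j$. Hence $C^{0,j}$ is exactly one weight space of $M_k\otimes W_k^{\otimes V}$.
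\end{proof}

\begin{remark}
The coefficients can be absorbed into the ground ring. Double all degrees and then shift $M$ by one. Our groups become the odd degree part of the chromatic cohomology of $R'\otimes_RA$ over the square-zero extension $R'=R\oplus M$.
\end{remark}

\subsection{An invertible element of the group ring}

From now on $G$ and $G'$ have the same vertex set $V$. For a pair $e\subseteq V$, let $\tau_e$ be the transposition of its elements.

\begin{definition}
Let $\F(G,G')$ be the space of functions $u:\Sym(V)\to\Q$ such that
\[
u(g)=u(g\tau_e)\quad\text{whenever } e\in E(G)\text{ and } ge\notin E(G').
\]
Write $G\approx G'$ if there are $u\in\F(G,G')$ and $v\in\F(G',G)$ such that $\sum u(g)g$ and $\sum v(g)g$ are inverse to each other in the group ring.
\end{definition}

We use the following theorem of Auslander and Bongartz \cite{A,B}. \emph{In a $\Q$-linear abelian category with finite dimensional morphism spaces, two objects $N,N'$ are isomorphic if $\dim\Hom(N,X)=\dim\Hom(N',X)$ for every object $X$.}

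\begin{proposition}\label{reduction}
Under the hypothesis of Theorem \ref{main}, we have $G\approx G'$.
\end{proposition}

\begin{proof}
Let $W=\Q^n$, with dual basis $\xi_1,\dots,\xi_n$. The tensor $\iota=\sum_{i,j}[w_iw_j]\otimes\xi_i\otimes\xi_j$ is $GL(W)$-invariant. Let $J_G\subseteq S^2W\otimes(W^*)^{\otimes V}$ be spanned by the tensors obtained by placing $\iota$ at the two ends of an edge of $G$ and arbitrary covectors at the other vertices. Define an object of $\M_n$ by
\[
\N(G)=\bigl(\Lambda\otimes(W^*)^{\otimes V}\bigr)/J_G .
\]
If $n_k=n$, a $\Lambda$-linear map $\Lambda\otimes(W^*)^{\otimes V}\to M_k$ is an element of $M_k\otimes W^{\otimes V}$. It vanishes on $J_G$ exactly when that element is killed by every $d_e$. So $\Hom_{\M_n}(\N(G),M_k)$ is the space of invariants of the module in Lemma \ref{weights}, and its dimension is determined by the character. The Auslander--Bongartz theorem gives $\N(G)\cong\N(G')$.

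The center of $GL(W)$ acts with different weights on the two summands $(W^*)^{\otimes V}$ and $(S^2W\otimes(W^*)^{\otimes V})/J_G$ of $\N(G)$. The isomorphism therefore restricts to an equivariant automorphism $f$ of $(W^*)^{\otimes V}$, and $\Lambda$-linearity gives $(1\otimes f)J_G=J_{G'}$.

Identify the monomial basis of $(W^*)^{\otimes V}$ with the colorings $\kappa:V\to\{1,\dots,n\}$. Taking the coefficient of $[w_iw_i]$ sends $J_G$ onto the span of the colorings in which both ends of some edge have color $i$. Hence $f$ carries the span of the improper colorings of $G$ onto that of $G'$.

By Schur--Weyl duality, $f=\sum_g\sgn(g)u(g)g$ for a unique function $u$, where $g$ acts by $\kappa\mapsto\kappa g^{-1}$. Let $e\in E(G)$, and let $\kappa$ be a coloring whose only repeated color is used just on $e$. The coefficient of $\kappa g^{-1}$ in $f(\kappa)$ is $\sgn(g)(u(g)-u(g\tau_e))$. If $ge\notin E(G')$, then $\kappa g^{-1}$ is proper for $G'$, so this coefficient is zero. Thus $u\in\F(G,G')$. The same argument for $f^{-1}$ gives $v$. These are inverse because $g\mapsto\sgn(g)g$ is an automorphism of the group ring.
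\end{proof}

It remains to deduce (a), (b) and (c) from $G\approx G'$.

\section{Properties}

We view a permutation $g$ as placing the \emph{token} $g(x)$ on each vertex $x$ of $G$. Adjacency of tokens always refers to $G'$. A \emph{move} exchanges two non-adjacent tokens that lie on adjacent vertices of $G$. Then $\F(G,G')$ consists of the functions that are unchanged by moves, that is, constant on the components of the friends-and-strangers graph of $G$ and $\overline{G'}$ \cite{DK}. We will often use the following \emph{path exchange}: if a path with three vertices carries pairwise non-adjacent tokens, then three moves exchange the outer tokens and restore the middle one.

\subsection{Symmetries}

Suppose $G\approx G'$, with $u$ and $v$ as in the definition. Put $w(g)=v(g^{-1})$. Then
\begin{equation}\label{pairing}
w\in\F(\overline G,\overline{G'}),\qquad \sum_g w(g)u(gh)=
\begin{cases}1&\text{if }h=1,\\0&\text{otherwise.}\end{cases}
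\end{equation}
The relation $\approx$ is symmetric. It is also unaffected by relabelling $G'$, which translates $u$ and $w$ on the left by the same permutation.

\begin{lemma}\label{csf}
If $G\approx G'$, then $\overline G\approx\overline{G'}$, and $G$ and $G'$ have the same chromatic symmetric function.
\end{lemma}

\begin{proof}
For the complements, use $w$ and its inverse $g\mapsto u(g^{-1})$.

Let $\kappa$ be a coloring which is constant on an edge $e$ of $G$. In $\sum_g\sgn(g)u(g)\,\kappa g^{-1}$, the terms with $ge\notin E(G')$ cancel in pairs, and the others are improper for $G'$. The same holds for $v$. So for each choice of the sizes of the color classes, the two graphs have equally many improper colorings.
\end{proof}

\subsection{Alternating sums}

Call a set of vertices \emph{homogeneous} if it is a clique or an independent set. For $I\subseteq V$, define
\[
\partial_Iu(g)=\sum_{h\in\Sym(I)}\sgn(h)\,u(gh).
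\]
These operators commute for disjoint sets.

\begin{lemma}\label{normal}
Let $G\approx G'$, and let $I_1,\dots,I_m$ be disjoint homogeneous sets of $G$. Put $\partial=\prod_i\partial_{I_i}$ and $K=\prod_i\Sym(I_i)$. After relabelling $G'$, we have $\partial u(1)\ne0$ and $\partial w(1)\neq0$. The graphs $G$ and $G'$ then agree on each $I_i$.
\end{lemma}

\begin{proof}
By \eqref{pairing}, $\sum_gw(g)\,\partial u(g)=1$. Grouping the terms by cosets gives $\sum_{gK}\partial w(g)\,\partial u(g)=1$. Relabel so that a nonzero term has $g=1$.

Suppose $I_i$ is a clique of $G$ containing a non-edge $e$ of $G'$. Then $u(h)=u(\tau_eh)$ for all $h\in K$, so $\partial u(1)=0$, a contradiction. For independent sets, take complements.
\end{proof}

\begin{lemma}\label{local}
Let $u\in\F(G,G')$, let $\Delta$ be a set of three vertices, and let $x\notin\Delta$. Suppose $\partial_\Delta u(g)\ne0$.
\begin{itemize}
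\item[(a)] If $\Delta$ is a triangle of $G$ containing a neighbor of $x$, then $g\Delta$ contains a neighbor of $gx$ in $G'$.
\item[(b)] If $g\Delta$ is independent in $G'$ and $x$ is adjacent in $G$ to all of $\Delta$, then $gx$ is adjacent in $G'$ to all of $g\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y\in\Delta$ be adjacent to $x$. If the conclusion fails, the token $gx$ can move to $y$, go once around the triangle, and return to $x$. This exchanges the tokens on $\Delta\setminus\{y\}$ and restores the others. It works from each of the six placements in $g\Sym(\Delta)$, so the terms of $\partial_\Delta u(g)$ cancel in pairs.

(b) Suppose $gx$ is not adjacent to $c\in g\Delta$. From any of the six placements, exchange $gx$ with $c$, apply a path exchange to the other two tokens of $g\Delta$, and exchange $gx$ with $c$ again. The terms again cancel in pairs.
\end{proof}

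\subsection{Propagation from a triple}

A set of vertices is \emph{autonomous} if it has no splitter. (Such sets are usually called modules in graph theory.) Intersections of autonomous sets are autonomous, and so is the union of two that meet. Between two disjoint autonomous sets, either all edges are present or none is. We say that $g$ \emph{respects} a pair $e$ if $e\in E(G)\Leftrightarrow ge\in E(G')$.

In this subsection we assume the conclusion of Lemma \ref{normal}, and $\Delta$ is one of the sets $I_i$ with three elements. Put
\[
\Sigma_u=\{g: g\Delta=\Delta,\ \partial_\Delta u(g)\ne0\},
\]
define $\Sigma_w$ in the same way, and let $\Sigma=\Sigma_u\cup\Sigma_w$. Since $\partial u(1)$ and $\partial w(1)$ are nonzero, both $\Sigma_u$ and $\Sigma_w$ meet $K$.

\begin{lemma}\label{propagate}
Let $\chi,\chi'$ be functions on $V\setminus\Delta$ with $\chi'\circ g=\chi$ for all $g\in\Sigma$. Then $V\setminus\Delta$ has a partition into autonomous sets of $G-\Delta$, with $\chi$ constant on each part, such that every $g\in\Sigma$ respects all pairs from different parts.
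\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of permutations of $V\setminus\Delta$ generated by the restrictions of $g^{-1}g'$ for $g,g'\in\Sigma$. It preserves $\chi$. Put two distinct vertices in the same part if their transposition lies in $\Gamma$. This defines a partition, and $\chi$ is constant on its parts. The set $S$ of pairs from different parts is $\Gamma$-invariant, so $S'=gS$ is the same for all $g\in\Sigma$.

Let $g\in\Sigma_u$ and $e\in S\cap E(G)$. If $ge\notin E(G')$, then $\partial_\Delta u(g\tau_e)=\partial_\Delta u(g)\ne0$. This would put $\tau_e$ in $\Gamma$, contrary to $e\in S$. So $g$ maps $S\cap E(G)$ into $S'\cap E(G')$. Likewise every $g\in\Sigma_w$ maps $S\setminus E(G)$ into $S'\setminus E(G')$.

Both $\Sigma_u$ and $\Sigma_w$ are nonempty, so $|S\cap E(G)|=|S'\cap E(G')|$. It follows that every $g\in\Sigma$ respects all pairs in $S$. Hence $\Gamma$ preserves $S\cap E(G)$. Applying this to the transpositions in $\Gamma$ shows that the parts are autonomous in $G-\Delta$.
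\end{proof}

\begin{definition}
Let $\Delta$ be a homogeneous triple. A vertex outside $\Delta$ is \emph{marked} if $\Delta$ is a triangle containing none of its neighbors, or if $\Delta$ is an independent set of its neighbors. The \emph{$\Delta$-classes} are the maximal autonomous sets of $G-\Delta$ whose vertices are all marked or all unmarked.
\end{definition}

The $\Delta$-classes partition $V\setminus\Delta$, and all their splitters in $G$ lie in $\Delta$. Marks and classes are the same for $G$ and $\overline G$.

\begin{proposition}\label{classes}
Every $g\in\Sigma$ maps the marked vertices of $G$ onto those of $G'$, and respects all pairs from different $\Delta$-classes.
\end{proposition}

\begin{proof}
Taking complements if necessary, let $\Delta$ be a triangle in both graphs. By Lemma \ref{local}(a), elements of $\Sigma_u$ send unmarked vertices to unmarked vertices. By Lemma \ref{local}(b) for the complements, elements of $\Sigma_w$ send marked vertices to marked vertices. So the two graphs have equally many marked vertices, and the first claim follows. Now apply Lemma \ref{propagate} to the indicator functions of the marked vertices. Each resulting part lies in a $\Delta$-class.
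\end{proof}

\section{General graphs, graphs without near-twins}

Proposition \ref{classes} says nothing about pairs inside a class or pairs that meet $\Delta$. We now choose many triples so that they cover each other's gaps.

\subsection{Choosing the triples}

Call a set of vertices of $G$ \emph{rich} if it contains two vertices $x,y$ and twelve others that are adjacent to $x$ but not to $y$. Otherwise call it \emph{poor}. Subsets of poor sets are poor, and the definition is the same for $\overline G$.

\begin{lemma}\label{place}
Every rich autonomous set $N$ contains an autonomous set $U$ with three disjoint homogeneous triples $\Delta_1,\Delta_2,\Delta_3\subseteq U$ such that:
\begin{itemize}
\item[(a)] For $i\ne j$, every $\Delta_i$-class that meets $\Delta_j$ is poor and lies in $U$.
\item[(b)] Every autonomous set that meets $U$ either contains $U$ or lies in $N$.
\end{itemize}
\end{lemma}

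\begin{proof}
Among the rich subsets of $N$ with at most three splitters, choose $T$ of smallest cardinality. Its splitters lie in $N$. Take $x,y\in T$ and twelve vertices of $T$ as in the definition. Any six vertices contain a homogeneous triple, so these twelve contain three disjoint ones.

If $G[N]$ is disconnected, let $U$ be its component containing $x$. If $\overline G[N]$ is disconnected, let $U$ be its component containing $y$. Otherwise let $U=N$. In each case $U$ is autonomous and contains the triples.

(a) Taking complements interchanges the roles of $x$ and $y$, so we may assume that $\Delta_i$ is a triangle. Then $y$ is marked and $x$ is not. Let $Z$ be a $\Delta_i$-class containing $c\in\Delta_j$.

If $Z$ is unmarked, then $y\notin Z$. Since $y$ is not adjacent to $c$, it has no neighbor in $Z$. If $Z$ is marked, then $x\notin Z$. Since $x$ is adjacent to $c$, it is adjacent to all of $Z$. In both cases, every vertex of $Z$ has a neighbor in $\Delta_i\cup\{x\}$ and a non-neighbor in $\Delta_i\cup\{y\}$. Hence every vertex of $Z$ lies in $T$ or splits $T$, and $Z\subseteq U$. As $Z$ misses $\Delta_i$ and one of $x,y$, we get $|Z|\le|T|+3-4<|T|$. But $Z$ has at most three splitters, so it is poor by the choice of $T$.

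(b) Let $N'$ be autonomous and meet $U$, and suppose $p\in N'\setminus N$. For $q\in N\setminus N'$ and $r\in N\cap N'$, the pair $qr$ is an edge exactly when $qp$ is, and this does not depend on $q$. So either $N\subseteq N'$, or $N\cap N'$ is a proper union of components of $G[N]$ or of $\overline G[N]$. In each case $U\subseteq N'$.
\end{proof}

We call $U$ the \emph{home} of the three triples, and call the triples \emph{partners}.

Now repeat the following step as long as possible: choose an inclusion-minimal rich autonomous set disjoint from all the triples chosen so far, and apply Lemma \ref{place} to it. A set $N'$ chosen after $N$ does not contain the home $U\subseteq N$, since it avoids the triples. It is not contained in $N$, by minimality. So Lemma \ref{place}(b) shows that \emph{the homes are pairwise disjoint}.

Let $O$ be the set of vertices in no chosen triple. Partition $O$ into \emph{cells}, putting two vertices in the same cell if they share a $\Delta$-class for every chosen $\Delta$.

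\begin{lemma}\label{cells}
Every cell lies in a poor set with at most three splitters.
\end{lemma}

\begin{proof}
Let $Y$ be a cell, and let $Z_\Delta$ be the $\Delta$-class containing it, so that $Y=\bigcap_\Delta Z_\Delta$. (If there are no triples, then $Y=V$.) If some $Z_\Delta$ meets a partner of $\Delta$, apply Lemma \ref{place}(a).

Otherwise, suppose $r$ splits $Y$. Then $r\notin Z_\Delta$ for some $\Delta$, so $r$ splits $Z_\Delta$ and lies in $\Delta$. For a partner $\Delta'$ we have $r\notin Z_{\Delta'}$ by assumption, so also $r\in\Delta'$, which is impossible. Thus $Y$ is autonomous. It avoids all triples, so it is poor because the process has stopped.
\end{proof}

\subsection{Graphs without near-twins}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Consider a set with at most three splitters which contains distinct vertices $x,y$. It contains at least $23$ splitters of $\{x,y\}$, so it is rich. Therefore all cells, and all classes in Lemma \ref{place}(a), are singletons.

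Apply Lemma \ref{normal} to the chosen triples. For a family $\mathcal J$ of them, the inequality $\partial u(1)\neq0$ gives $h_{\mathcal J}\in\prod_{\Delta\in\mathcal J}\Sym(\Delta)$ with
\[
\Bigl(\prod_{\Delta\notin\mathcal J}\partial_\Delta\Bigr)u(h_{\mathcal J})\ne0 .
\]
Let $V_{\mathcal J}$ be the union of $O$ and the triples in $\mathcal J$. For each $\Delta\notin\mathcal J$, expanding the other operators gives $h\in K$ which agrees with $h_{\mathcal J}$ on $V_{\mathcal J}$ and has $\partial_\Delta u(h)\ne0$. By Proposition \ref{classes}, $h_{\mathcal J}$ respects every pair in $V_{\mathcal J}$ from different $\Delta$-classes.

For $\mathcal J=\emptyset$, this shows that $G$ and $G'$ agree on $O$. If $|\mathcal J|\le2$, each triple in $\mathcal J$ has a partner outside $\mathcal J$, for which its vertices are singleton classes. So $h_{\mathcal J}$ also respects all pairs in $V_{\mathcal J}$ that meet a triple. Thus it is an isomorphism $G[V_{\mathcal J}]\to G'[V_{\mathcal J}]$ fixing $O$ pointwise.

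Two vertices of a triple $\Delta$ have at least $26$ splitters. These lie in the home of $\Delta$, which has only nine vertices outside $O$. So the vertices of $\Delta$ have distinct neighborhoods in $O$. It follows that $h_{\mathcal J}$ agrees with $h_{\{\Delta\}}$ on $\Delta$ whenever $\Delta\in\mathcal J$ and $|\mathcal J|\le2$. Every pair of vertices lies in $V_{\mathcal J}$ for some $\mathcal J$ with $|\mathcal J|\le 2$, so $\prod_\Delta h_{\{\Delta\}}$ is an isomorphism $G\to G'$.
\end{proof}

\begin{example}
A uniformly random graph fails the hypothesis of (b) with probability at most $2^{-n+O(\log n)}$.
\end{example}

\begin{example}
Let $G$ be strongly regular of degree $k$, with $G$ and $\overline G$ connected. Passing to the complement, assume $k\le(n-1)/2$. Both graphs have diameter two, so $k\ge\sqrt{n-1}$. The size of the symmetric difference of two neighborhoods takes at most two values, each at most twice the other by the triangle inequality. Its average is $2k(n-k)/(n-1)\ge k$. So every pair has at least $k/2-2$ splitters, and (b) applies for all large $n$.
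\end{example}

\subsection{General graphs}

\begin{lemma}\label{poor}
If $Y$ is poor, then $G[Y]$ or $\overline G[Y]$ has maximum degree at most $34$.
\end{lemma}

\begin{proof}
Let $x\in Y$ have $a$ neighbors and $b$ non-neighbors in $Y$. Each neighbor of $x$ is adjacent to at most $11$ of the non-neighbors. Each non-neighbor is non-adjacent to at most $11$ of the neighbors. So $ab\le11(a+b)$, and $\min(a,b)\le22$. Taking complements, assume $a\le22$. Then every degree in $G[Y]$ is at most $22+11+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For each cell $Y$, take one of $G[Y]$, $\overline G[Y]$ with maximum degree at most $34$, and color its square greedily. This partitions $Y$ into at most $34^2+1$ sets, which we call \emph{layers}. In that graph, two vertices of a layer are non-adjacent and have no common neighbor. Apply Lemma \ref{normal} to all triples and layers together. The group $K$ preserves each cell and each triple. We count the pairs $\{p,q\}$ on which $G$ and $G'$ disagree.

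\smallskip
\emph{Pairs from different cells.} Choose $\Delta$ for which $p$ and $q$ lie in different classes, and $h\in K$ with $\partial_\Delta u(h)\ne0$. Put $p'=h^{-1}p$ and $q'=h^{-1}q$. These lie in the same $\Delta$-classes as $p$ and $q$. By Proposition \ref{classes} and the autonomy of the classes,
\begin{equation}\label{agree}
pq\in E(G')\iff p'q'\in E(G)\iff pq\in E(G).
\end{equation}

\emph{Pairs with $p$ in a triple and $q$ outside its home $U$.} Let $\Delta$ be a partner of that triple, and define $h,p',q'$ as before. The $\Delta$-class of $p'$ lies in $U$. Either $q$ and $q'$ share a cell, and hence a $\Delta$-class, or they share a home other than $U$. In both cases $q'$ is outside the class of $p'$, and $p'$ does not split $\{q,q'\}$. Also $q$ does not split $\{p,p'\}\subseteq U$. So \eqref{agree} holds again.

\smallskip
\emph{Pairs with $p$ in a triple and $q$ in its home.} There are at most $9n$ of these, since the homes are disjoint.

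\smallskip
\emph{Pairs inside a cell $Y$.} By symmetry under complements, assume that the layers of $Y$ were formed from $G[Y]$. They are independent in both $G$ and $G'$. Suppose $q\in Y$ is adjacent in $G'$ to a set $\Theta$ of three vertices in one layer. For every $h\in K$, the set $h\Theta$ is independent in $G$ and contains at most one $G$-neighbor of $hq$. Lemma \ref{local}(b), applied to $v\in\F(G',G)$, gives $\partial_\Theta v(h)=0$. Summing over the cosets of $\Sym(\Theta)$ in $K$ gives
\[
\partial w(1)=\sum_{h\in K}\sgn(h)v(h)=0,
\]
a contradiction. So $G'[Y]$ has maximum degree at most $2(34^2+1)=2314$. The two graphs disagree on at most $(34+2314)|Y|/2=1174|Y|$ pairs in $Y$.

\smallskip
The total is at most $1183n$.
\end{proof}

\begin{remark}
Take a clique of size $n/2$, and add $n/2$ independent vertices, each joined to half of the clique. All these graphs have the same chromatic polynomial. There are $2^{n^2/4-o(n^2)}$ of them, so some two differ in at least $cn^2$ edges under every relabelling, for a constant $c>0$.
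\end{remark}

\section{Trees, triangle-free graphs}

A triangle-free graph may have room for only one useful triple. We show that three neighbors of one vertex suffice to recover the whole component, including the edges at the triple itself.

\subsection{The edges at a claw}

Let $\Delta$ be a triple which is independent in $G$ and in $G'$. For $p\notin\Delta$, let $D(p)$ and $D'(p)$ be the sets of neighbors of $p$ in $\Delta$, in $G$ and in $G'$ respectively.

\begin{lemma}\label{claw}
Let $u\in\F(G,G')$ satisfy $\partial_\Delta u(1)\ne0$, and let $t$ be a vertex with $D(t)=\Delta$. Call $p\notin\Delta$ \emph{eligible} if $1\le|D(p)|\le2$ and $pt\notin E(G')$.
\begin{itemize}
\item[(a)] If $p$ is eligible, then $|D'(p)|\ge|D(p)|$.
\end{itemize}
Let $p\ne q$ be eligible, with $|D'(p)|=|D(p)|$, $|D'(q)|=|D(q)|$ and $pq\notin E(G')$.
\begin{itemize}
\item[(b)] If $D(p)$ and $D(q)$ are distinct singletons, then $pq\notin E(G)$.
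\item[(c)] $|D'(p)\cap D'(q)|\ge|D(p)\cap D(q)|$.
\end{itemize}
\end{lemma}

\begin{proof}
We name the elements of $\Delta$ by $y,y',y''$ as vertices and, independently, by $c_1,c_2,c_3$ as tokens. We write a move as the pair of tokens that it exchanges. If a claim fails, we show that one of the following can be done from each of the six placements in $\Sym(\Delta)$, restoring all other tokens: exchange the tokens on two fixed vertices of $\Delta$, or exchange the tokens $c_2$ and $c_3$. Either gives the contradiction $\partial_\Delta u(1)=0$.

To exchange $c_2$ and $c_3$, it is enough to make them \emph{meet}, that is, to bring them to adjacent vertices while swapping them only with tokens that are non-adjacent to both. We can then swap them and undo the earlier moves with their roles reversed. In these cases we list the starting placements only up to interchanging $c_2$ and $c_3$.

\smallskip
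(a) Suppose $y\in D(p)$ and $D'(p)=\emptyset$. Move the token $p$ to $y$ and then to the vertex $t$. Apply a path exchange to $y',t,y''$, and undo the first two moves. This exchanges the tokens on $y'$ and $y''$.

Suppose $D(p)=\{y,y'\}$ and $D'(p)=\{c_1\}$. If $c_1$ is on $y''$, the move $(p,c_2)$ makes $c_2$ and $c_3$ meet. Otherwise we may assume that $c_1,c_2,c_3$ are on $y,y',y''$. They meet after
\[
(p,c_2),\ (p,t),\ (p,c_3),\ (c_3,c_1).
\]

(b) Suppose $D(p)=\{y\}$, $D(q)=\{y'\}$ and $pq\in E(G)$.

First let $D'(p)=D'(q)=\{c_1\}$. If $c_1$ is on $y''$, swapping along the edges $py$ and $qy'$ makes $c_2$ and $c_3$ meet. Otherwise we may assume that $c_1,c_2,c_3$ are on $y,y',y''$. They meet after
\[
(q,c_2),\ (p,c_2),\ (q,t),\ (q,c_3),\ (c_3,c_1).
\]

Next let $D'(p)\ne D'(q)$. The two tokens on $y,y'$ can be matched with the tokens $p,q$ in non-adjacent pairs. So, after swapping along $pq$ if necessary, we can swap along $py$ and $qy'$. Now swap along $pq$, apply a path exchange to $y,t,y'$, and swap along $py$ and $qy'$ again. Finally swap along $pq$ if this is needed to restore $p$ and $q$. We have exchanged the tokens on $y$ and $y'$.

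\smallskip
(c) There are two ways for the inequality to fail.

In the first, some $y$ lies in $D(p)\cap D(q)$, while $D'(p)\cap D'(q)=\emptyset$. We may assume $D'(p)=\{c_1\}$, so that $q$ is not adjacent to $c_1$. If $c_1$ is on $y$, then $c_2$ and $c_3$ meet after
\[
(q,c_1),\ (q,p),\ (p,t),\ (p,c_2).
\]
If $c_2$ is on $y$, they meet after
\[
(p,c_2),\ (p,q),\ (q,t),\ (q,c_1),\ (p,t),\ (p,c_2),\ (c_2,c_1).
\]
Both sequences bring $c_2$ to the vertex $t$ and leave $c_3$ in place.

In the second, $D(p)=D(q)=\{y,y'\}$, while $D'(p)=\{c_1,c_3\}$ and $D'(q)=\{c_2,c_3\}$. We bring the tokens $p,q$ to $\{y,y'\}$. If these vertices carry $c_1,c_2$, use $(p,c_2)$ and $(q,c_1)$. If they carry $c_1,c_3$, use
\[
(q,c_1),\ (c_1,c_3),\ (q,p),\ (q,c_1).
\]
The case of $c_2,c_3$ is symmetric. Now apply a path exchange to $y,t,y'$, and undo the earlier moves with $y$ and $y'$ interchanged. This is possible because both vertices are adjacent to $p$ and $q$. We have exchanged the tokens on $y$ and $y'$.
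\end{proof}

\subsection{Recovering the components}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Lemma \ref{csf} we may assume that $G$ is triangle-free. Then so is $G'$, since the chromatic polynomial determines the number of triangles. In each component of $G$ with a vertex of degree at least three, choose one such vertex and a triple of its neighbors. Apply Lemma \ref{normal} to these independent triples.

Fix one such component, with vertex set $Q$, chosen vertex $t$ and triple $\Delta$. We show that $Q$ spans an isomorphic component of $G'$. For $g\in\Sigma_w$ we have $\partial_\Delta v(g^{-1})=\partial_\Delta w(g)\ne0$. So, after relabelling by $g$, Lemma \ref{claw} is available from $G$ to $G'$ for $g\in\Sigma_u$, and from $G'$ to $G$ for $g\in\Sigma_w$.

\medskip\noindent
\textbf{Claim 1.} \emph{We have $|D'(gp)|=|D(p)|$ for all $g\in\Sigma$ and $p\notin\Delta$.}

By Proposition \ref{classes}, $g$ matches the common neighbors of $\Delta$ in the two graphs, and respects each pair $\{t,p\}$ with $|D(p)|\le2$. In a triangle-free graph, no vertex with a neighbor in $\Delta$ is adjacent to a common neighbor of $\Delta$. So every vertex with one or two neighbors in $\Delta$ is eligible, in either direction. Lemma \ref{claw}(a) gives $|D'(gp)|\ge|D(p)|$ for $g\in\Sigma_u$, and the reverse inequality for $g\in\Sigma_w$. Summing over $p$ forces equality throughout.

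\medskip
Both $\Sigma_u$ and $\Sigma_w$ contain elements of $K$ that fix $\Delta$, and hence $Q$, pointwise. Let $g\in\Sigma_u$ be one of them. Lemma \ref{claw}(b) and (c) therefore apply in both directions to vertices of $Q$.

\medskip\noindent
\textbf{Claim 2.} \emph{The permutation $g$ respects every pair $\{p,q\}$ with $p\in Q\setminus\Delta$ and $q\notin\Delta$.}

Apply Lemma \ref{propagate} with $\chi(p)=|D(p)|$ and $\chi'(p)=|D'(p)|$. We may assume that $p$ and $q$ lie in the same part $Z$. If a vertex outside $Z\cup\Delta$ has a neighbor in $Z$, then it is adjacent to both $p$ and $q$, and its image is adjacent to both $gp$ and $gq$. Both pairs are then non-edges.

Otherwise $Z$ contains the component of $p$ in $G-\Delta$. Some vertex of that component has a neighbor in $\Delta$. So $\chi\ge1$ on $Z$, and $Z\subseteq Q$. If $\chi\ge2$ on $Z$, then $p$ and $q$ have a common neighbor in each graph, and are non-adjacent in both. If $\chi=1$ on $Z$ and $pq$ is an edge of one graph, then $p$ and $q$ have different neighbors in $\Delta$ in that graph. By Lemma \ref{claw}(b), $pq$ is an edge of the other graph too. This proves the claim.

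\medskip
By the two claims, $G'$ has no edge leaving $Q$, and the two graphs agree on $Q\setminus\Delta$. For distinct $p,q$ with one or two neighbors in $\Delta$, we have
\[
|D(p)\cap D(q)|=|D'(p)\cap D'(q)|.
\]
Indeed, both sides vanish if $pq$ is an edge, and otherwise Lemma \ref{claw}(c) applies in both directions. Let $a(p)$ be the unique element of $D(p)$ or of $\Delta\setminus D(p)$, whichever is a singleton. Define $a'(p)$ from $D'(p)$ in the same way. The equality above shows that $a(p)=a(q)$ exactly when $a'(p)=a'(q)$. So some permutation of $\Delta$ takes $a(p)$ to $a'(p)$ for all such $p$. Extended by the identity, it is an isomorphism $G[Q]\to G'[Q]$.

We have matched all components of $G$ with a vertex of degree at least three to distinct components of $G'$. By symmetry and a count of vertices, $G'$ has no further component of this kind. What remains of each graph is a union of paths and cycles. By Lemma \ref{csf} and multiplicativity, these unions have the same chromatic symmetric function.

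Write these functions as polynomials in the power sums $p_1,p_2,\dots$, using the subgraph expansion of \cite{St}. For a path or cycle on $r$ vertices, the function is a nonzero constant multiple of $p_r$ plus a polynomial in $p_1,\dots,p_{r-1}$. It is therefore irreducible, and its coefficient of $p_1^r$ is $1$. Unique factorization matches the remaining components so that matched components have the same function. They then have the same numbers of vertices and edges, and so are isomorphic.
\end{proof}

\begin{corollary}
Let $\operatorname{sd}G$ be obtained by subdividing every edge of $G$ once. The numbers $\dim H^{0,j}(\operatorname{sd}G;M)$ form a complete invariant of graphs $G$.
\end{corollary}

\begin{proof}
The graph $\operatorname{sd}G$ is bipartite, so it is determined by Theorem \ref{main}(c). A component which is a cycle comes from a cycle of half the length. In any other component, the original vertices form the side of the bipartition containing a vertex of degree other than two.
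\end{proof}

\section{Future problems}

\noindent\textbf{Problem 1}\quad\textsl{Decide whether the Betti numbers determine every graph}

\noindent By Proposition \ref{reduction}, it would suffice to show that $G\approx G'$ implies $G\cong G'$. A counterexample must contain a triangle, an independent triple, and a pair of vertices with at most $25$ splitters.

\medskip
\noindent\textbf{Problem 2}\quad\textsl{Treat algebras with identity over $\Z$}

\noindent For such algebras, all trees on $n$ vertices have the same cohomology \cite{HR2}. So part (c) of Theorem \ref{main} fails, and a linear bound as in part (a) would be best possible. We do not know whether such a bound holds.

\medskip
\noindent\textbf{Problem 3}\quad\textsl{Find a small algebra with the same strength}

\noindent For each $n$, finitely many of the summands $M_k$ suffice, but the proof does not identify them. It would be interesting to know whether $\Z[x]/(x^3)$ already determines almost every graph, and whether the chromatic symmetric homology studied in \cite{CSSY} determines every tree.

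\end{document}
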